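# Orbit characters times the Steinberg character: the exact range of Zalesski's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalesski computed the unipotent part of $s_{(q-1)\omega}\cdot St$, where $s_\mu$ is an orbit character, for certain classical groups and $\omega=\varepsilon_1+\dots+\varepsilon_i$. We decide exactly when his formula holds for every fundamental weight of every simple group over $\mathbb F_q$, and for every $q$-restricted weight of every split simple group. We extend his theorem on Brauer characters of $SL_n(q)$ to all types, under a weaker hypothesis. We also settle his expectation that his products are proper characters: it fails precisely for $q=3$ and non-minuscule $\omega$.

## 1. Known and new results

### Notation

Let $\mathbf G$ be a connected reductive group over $\mathbb F_q$, of characteristic $p$, with Frobenius map $F$. Put $G=\mathbf G^F$. Fix an $F$-stable maximal torus $\mathbf T$ in an $F$-stable Borel subgroup $\mathbf B$. Let $X$ be the character group of $\mathbf T$, $\Phi$ the root system, $Q=\mathbb Z\Phi$, and $W$ the Weyl group.

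On $X$ we have $F=q\tau^{-1}$ with $\tau$ of finite order, and $G$ is *split* if $\tau=1$. We fix an inner product on $X\otimes\mathbb R$ invariant under $W$ and $\tau$. The maximal tori $T_\sigma$ of $G$ are indexed by $\sigma\in W\tau$ (see §2). Put
$$h(\lambda)=\max_{\alpha\in\Phi}\langle\lambda,\alpha^\vee\rangle .$$
For simple $\mathbf G$, the fundamental weights are $\varpi_1,\dots,\varpi_n$, and a dominant weight $\lambda$ is *minuscule* if $h(\lambda)=1$.

The orbit character $s_\mu$ is the sum of the weights in $W\mu$, viewed as a generalized Brauer character. Let $N_\mu(\sigma)$ be the number of weights in $W\mu$ that are trivial on $T_\sigma$. We write $St$ for the Steinberg character and $u(\chi)$ for the unipotent part of $\chi$. A generalized character is *proper* if it is the character of a representation. It is *projective* if it is the character of a projective module in characteristic $p$.

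For dominant $\omega$, let $\pi_\omega(\sigma)$ be the number of fixed points of $\sigma$ on $W\omega$. For split $G$ this is the permutation character $1_{W_\omega}^W$, where $W_\omega$ is the stabilizer of $\omega$. If $\tau\omega=\omega$, let $\Sigma_\omega$ be the Harish-Chandra induction of the Steinberg character of the standard Levi subgroup with Weyl group $W_\omega$. Otherwise put $\Sigma_\omega=0$. *Zalesski's formula* for $\omega$ is
$$N_{(q-1)\omega}=\pi_\omega\qquad\text{and}\qquad u(s_{(q-1)\omega}St)=\Sigma_\omega .\tag{Z}$$

### What was known

Zalesski [Z, Theorems 1.1, 1.2] proved (Z) for $\omega_i=\varepsilon_1+\dots+\varepsilon_i$ in the following groups, which we call *Zalesski's list*:

- $GL_n(q)$, $SL_{n+1}(q)$ and $Sp_{2n}(q)$;
- $SO_{2n+1}(q)$ and $SO^\pm_{2n}(q)$ for odd $q$;
- $Spin^\pm_{2n}(q)$ for even $q$.

He assumes $i<n$ in minus type.

In [Z, Theorem 1.3] he proved the conclusion of Theorem 2(c) below for $SL_{n+1}(p^m)$ and highest weights $\nu=\sum_{j<m}p^j\nu_j$, with each $\nu_j$ dominant and $h(\nu_j)<p$. He expected $s_{(q-1)\omega_i}St$ to be proper, and noted that it is open for which $\mu$ the product $s_\mu St$ is projective.

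I know of no later improvement of these results. Related work includes the expansion (2) below, due to Hiss and Zalesski [HZ], and Tsushima's study [T] of the product of $St$ with the natural module.

### What is new

Let $\mathbf G$ be simple, of any isogeny type. Number the nodes of the extended Dynkin diagram of $\Phi^\vee$ by $0,1,\dots,n$. Each minuscule weight $\varpi_k$ determines a standard automorphism $z_k$ of this diagram with $z_k(0)=k$; its definition is recalled in §3.

**Theorem 1.** *Let $\omega\in X$ be dominant.*

*(a) If $\mathbf G$ has connected centre, $\tau\omega=\omega$ and $h(\omega)\le q$, then (Z) holds.*

*(b) Let $\mathbf G$ be simple, $\omega=\sum a_i\varpi_i$ and $h(\omega)\le q$. Put $a_0=q-h(\omega)$. Then (Z) fails if and only if, for some minuscule $\varpi_k\in X$, the labelling $(a_i-\delta_{ik})_{0\le i\le n}$ is invariant under $z_k\tau$.*

*(c) If $\mathbf G$ is simple and $\omega$ is fundamental, then (Z) holds if and only if $h(\omega)\le q$.*

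*(d) Let $\mathbf G$ be simple and split, and let $\mu\in X$ be any $q$-restricted weight. Then $u(s_\mu St)$ is Harish-Chandra induced from the Steinberg character of a Levi subgroup if and only if $\mu=(q-1)\omega$ with $\omega=\sum_{i\in K}\varpi_i\in X$, where either*

- *$h(\omega)<q$, or*
- *$h(\omega)=q$ and there is no minuscule $\varpi_k\in X$ with $k\in K$ and $K\setminus\{k\}$ stable under $z_k$.*

*In these cases (Z) holds.*

By (c), formula (Z) holds for all fundamental weights except in $G_2(2)$, $E_6(2)$, ${}^2E_6(2)$, in $F_4(q)$ and $E_7(q)$ with $q\le3$, and in $E_8(q)$ with $q\le5$.

**Theorem 2.** *Let $V$ be a finite-dimensional rational $\mathbf G$-module, with Brauer character $\beta$ on $G$. Let $V_0$ be its zero weight space and $d_0=\dim V_0$.*

*(a) The following are equivalent: $u(\beta St)=d_0St$; $V^{T_\sigma}=V_0$ for all $\sigma$; no non-zero weight of $V$ lies in $(q-\tau)X$.*

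*(b) Suppose that $G$ is split and $h\le q$ on all weights of $V$, or that $\mathbf G$ is semisimple and $h<q$ on all weights of $V$. Then, summing over dominant $\lambda\in X$,*
$$\dim V^{T_\sigma}=\sum_\lambda\dim V_{(q-1)\lambda}\,\pi_\lambda(\sigma),\qquad u(\beta St)=\sum_\lambda\dim V_{(q-1)\lambda}\,\Sigma_\lambda .$$
*The bound $h\le q$ cannot be replaced by $h\le q+1$.*

*(c) Let $\mathbf G$ be simple and let $V$ be irreducible of highest weight $\nu\ne0$, with $h(\nu)<q$. If $\nu=(q-1)\lambda$ with $\lambda\in X$, then $\dim V^{T_\sigma}=d_0+\pi_\lambda(\sigma)$ and $u(\beta St)=d_0St+\Sigma_\lambda$. Otherwise $\dim V^{T_\sigma}=d_0$ and $u(\beta St)=d_0St$.*

Zalesski's hypothesis implies $h(\nu)<q$. The converse fails, for example for $q=p^2$ and $\nu=(p-1)(\varpi_1+\varpi_2)$. So (c) is stronger even in type $A$.

The next theorem applies to every dominant weight $\mu$. For $\sigma\in W\tau$, let $\Phi(\sigma)$ be the set of roots orthogonal to all $\sigma^j\mu$, and let $W(\sigma)$ be its Weyl group. Let $\mathbf L_\sigma\supseteq\mathbf T_\sigma$ be the $F$-stable Levi subgroup with root system $\Phi(\sigma)$. The weight $\mu$ extends to $\mathbf L_\sigma$ and gives a linear character $\hat\mu$ of $L_\sigma=\mathbf L_\sigma^F$. Using Lusztig induction and the usual signs, put
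$$\chi_\sigma=\varepsilon_{\mathbf G}\varepsilon_{\mathbf L_\sigma}R_{\mathbf L_\sigma}^{\mathbf G}(\hat\mu\cdot St_{L_\sigma}).$$
Let $D$ be the set of all $w\tau$ with $w$ of minimal length in $W_\mu w$. Let $D^0=\{\sigma\in D:\mu\in(q-\sigma)X\}$.

**Theorem 3.** *(a) We have $s_\mu St=\sum_{\sigma\in D}\chi_\sigma$ and*
$$u(s_\mu St)=\sum_{\sigma\in D^0}\varepsilon_{\mathbf G}\varepsilon_{\mathbf L_\sigma}R_{\mathbf L_\sigma}^{\mathbf G}(St_{L_\sigma}).$$

*(b) Suppose that $\mu=(q-1)\omega$ with $\omega\in X$ and $2h(\omega)\le q$, or that $h(\mu)<q$. Then every $\chi_\sigma$ is proper, and hence so is $s_\mu St$.*

Part (a) rests on the Lusztig–Bédard partition of a partial flag variety [B, L, H], which Bédard studied in connection with Brauer lifts. I claim no priority for that decomposition, but include a short proof. The new assertion is the positivity in (b).

**Theorem 4.** *(a) Let $G$ be in Zalesski's list, with $n\ge2$ for $Sp_{2n}$ and $n\ge4$ in type $D_n$. Exclude the determinant of $GL_n$, so that $h(\omega_i)\in\{1,2\}$. Then $s_{(q-1)\omega_i}St$ is*

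- *proper if and only if $(q,h(\omega_i))\ne(3,2)$;*
- *projective if and only if $q=2$, or $q=p$ and $h(\omega_i)=1$.*

*(b) Let $\mathbf G$ be simple, simply connected and split. Let $\mu\neq0$ be $q$-restricted with $u(s_\mu St)\ne0$. Exclude the case $G=Sp_{2n}(3)$, $\mu=2(\varpi_{n-1}+\varpi_n)$, $n\ge2$.*

- *For odd $q$, $s_\mu St$ is proper if and only if $\mu=(q-1)\omega$ with $\omega\in X$ and $2h(\omega)\le q$.*
- *For $q>2$, $s_\mu St$ is projective if and only if $q=p$ and $\mu=(p-1)\omega$ with $\omega$ minuscule.*

The smallest counterexample to Zalesski's expectation can be checked by hand. In $SO_3(3)\cong S_4$, the function $s_{2\omega_1}St$ takes the values $6,2,-2,0,2$ at $1,(12),(12)(34),(123),(1234)$. Its inner product with the sign character is $-1$.

I do not settle the projectivity question for arbitrary $\mu$.

## 2. Preliminaries

We use standard Deligne–Lusztig theory [DL; DM, Chapters 7, 9, 11–13]. Fix an embedding $\overline{\mathbb F}_p^\times\to\mathbb C^\times$.

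For $\sigma\in W\tau$, choose an $F$-stable torus $\mathbf T_\sigma=g\mathbf Tg^{-1}$ such that $F$ acts as $q\sigma^{-1}$ on its character group, identified with $X$ by $g$. A weight $\kappa$ then gives a character of $T_\sigma=\mathbf T_\sigma^F$, and
$$\kappa|_{T_\sigma}=1\iff\kappa\in(q-\sigma)X .$$

Put $R_\sigma(\kappa)=\varepsilon_{\mathbf G}\varepsilon_{\mathbf T_\sigma}R_{\mathbf T_\sigma}^{\mathbf G}(\kappa|_{T_\sigma})$ and $R_\sigma=R_\sigma(0)$. These have the following properties.

- $R_{w\sigma w^{-1}}(w\kappa)=R_\sigma(\kappa)$ for $w\in W$.
- $R_\sigma(\kappa)$ has no unipotent constituent unless $\kappa|_{T_\sigma}=1$.
- $\langle R_\sigma,R_{\sigma'}\rangle=\#\{w\in W:w\sigma w^{-1}=\sigma'\}$.
- $St=|W|^{-1}\sum_\sigma R_\sigma$, $\ \langle R_\sigma,St\rangle=1$, and $R_\tau=1_B^G$.

Let $f$ be a $W$-invariant element of $\mathbb Z[X]$, viewed as a class function depending only on semisimple parts. Multiplication by $f$ commutes with Lusztig induction and restriction. Hence
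$$s_\mu St=\frac1{|W_\mu|}\sum_{\sigma\in W\tau}R_\sigma(\mu),\tag{1}$$
$$u(fSt)=\frac1{|W|}\sum_{\sigma\in W\tau}\langle f,1\rangle_{T_\sigma}R_\sigma,\qquad\langle fSt,R_\sigma\rangle=\langle f,1\rangle_{T_\sigma}.\tag{2}$$
Since $St$ is a constituent of $1_B^G$, it follows that
$$fSt\text{ proper}\ \Longrightarrow\ \langle f,1\rangle_{T_\tau}\ge\frac1{|W|}\sum_\sigma\langle f,1\rangle_{T_\sigma}.\tag{3}$$

The formula for the Steinberg character of a Levi subgroup, together with transitivity of induction, gives
$$\chi_\sigma=\frac1{|W(\sigma)|}\sum_{v\in W(\sigma)}R_{v\sigma}(\mu),\qquad\Sigma_\omega=\frac1{|W|}\sum_\sigma\pi_\omega(\sigma)R_\sigma.\tag{4}$$
(If $\tau\omega\ne\omega$, then $\tau\omega\notin W\omega$ and $\pi_\omega=0$.) By (2) and (4), the two equalities in (Z) are equivalent.

Our main tool is the rational weight
$$x=(q-\sigma)^{-1}\mu=\sum_{j\ge0}q^{-j-1}\sigma^j\mu .\tag{5}$$
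Thus $\mu$ is trivial on $T_\sigma$ exactly when $x\in X$. Put $\Phi_x=\{\alpha\in\Phi:\langle x,\alpha^\vee\rangle\in\mathbb Z\}$. Since $\sigma x=qx-\mu$, we have $\Phi_x\subseteq\Phi_{\sigma x}=\sigma\Phi_x$. So these sets are equal.

**Lemma 5.** *Let $\mu=(q-1)\omega$ and $\gamma=\omega-x$. Then $\sigma x=\omega-q\gamma$, and there is $c\in[0,1)$ such that*
$$q\langle\gamma,\alpha^\vee\rangle\le c\,\bigl(\langle\omega,\alpha^\vee\rangle+h(\omega)\bigr)\qquad\text{for all }\alpha\in\Phi .$$

*Proof.* The first claim restates $qx-\sigma x=(q-1)\omega$. With (5) it gives
$$q\gamma=\sum_{j\ge1}(q-1)q^{-j}(\omega-\sigma^j\omega).$$
The coefficients sum to $1$, and the terms with $\sigma^j=1$ vanish. Let $c$ be the sum of the remaining coefficients, and use $-\langle\sigma^j\omega,\alpha^\vee\rangle\le h(\omega)$. ∎

**Lemma 6.** *Let $\mu\in X$. Suppose that $\mu=(q-1)\omega$ with $\omega\in X$ and $2h(\omega)\le q$, or that $h(\mu)<q$. Then $\sigma x-x$ is orthogonal to $\Phi_x$.*

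*Proof.* Let $\alpha\in\Phi_x$. In the first case, Lemma 5 applied to $\pm\alpha$ shows that the integer $\langle\gamma,\alpha^\vee\rangle$ has absolute value less than $1$. So it is zero, and we are done because $\sigma x-x=(1-q)\gamma$.

In the second case, (5) shows that the integers $\langle x,\alpha^\vee\rangle$ and $\langle\sigma x,\alpha^\vee\rangle$ lie in $\{0,\pm1\}$. Each equals $e\in\{\pm1\}$ exactly when $\langle\sigma^j\mu,\alpha^\vee\rangle=e(q-1)$ for all $j$. So they are equal. ∎

Finally, every positive coroot is a sum of simple coroots whose partial sums are all coroots. This gives:

**(C)** If $\omega$ is a sum of distinct fundamental weights, then every integer in $[1,h(\omega)]$ equals $\langle\omega,\alpha^\vee\rangle$ for some root $\alpha$.

## 3. Proof of Theorem 1

If $\sigma$ fixes $\omega'\in W\omega$, then $(q-1)\omega'=(q-\sigma)\omega'$. Hence $N_{(q-1)\omega}\ge\pi_\omega$.

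By $W$-equivariance, equality fails exactly when there is a $\sigma$ with $(q-1)\omega\in(q-\sigma)X$ and $\sigma\omega\ne\omega$. In the notation of Lemma 5, this means $\gamma\in X\setminus\{0\}$. Therefore
$$\text{(Z) fails}\iff\omega-q\gamma\in W\tau(\omega-\gamma)\ \text{ for some }\gamma\in X\setminus\{0\}.\tag{6}$$

Suppose that $h(\omega)\le q$ and that $\gamma$ is as in (6). Lemma 5 gives $\langle\gamma,\alpha^\vee\rangle\le1$ for every root $\alpha$. It also gives $\langle\gamma,\alpha^\vee\rangle\le0$ whenever $\langle\omega,\alpha^\vee\rangle\le0$. Consequently
$$h(\gamma)\le1,\quad\text{and both }\gamma\text{ and }\omega-\gamma\text{ are dominant}.\tag{7}$$

**(a)** Suppose that $\gamma$ is as in (6). As $W$ acts trivially on $X/Q$ and $\tau\omega=\omega$, we have $\tau\gamma\equiv q\gamma\pmod Q$. If $m$ is the order of $\tau$, then $(q^m-1)\gamma\in Q$.

The centre is connected, so $X/Q$ has no $p'$-torsion, and $\gamma\in Q$. But the only element of $Q$ with $h\le1$ is $0$, a contradiction.

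**(b)** Let $\tilde\alpha^\vee$ be the highest coroot, so that $h=\langle\,\cdot\,,\tilde\alpha^\vee\rangle$ on dominant weights. Put
$$\ell_i=\langle\,\cdot\,,\alpha_i^\vee\rangle\quad(1\le i\le n),\qquad\ell_0=q-1-\langle\,\cdot\,,\tilde\alpha^\vee\rangle .$$
The set $A$ on which all $\ell_i\ge0$ is a $\tau$-stable closed alcove for $W\ltimes(q-1)Q$.

If $\varpi_k$ is minuscule, then $A-(q-1)\varpi_k$ is an alcove containing $0$. So it equals $w_kA$ for a unique $w_k\in W$. The affine map
$$z_k(v)=(q-1)\varpi_k+w_kv$$
preserves $A$ and permutes the $\ell_i$. This defines the diagram automorphism $z_k$ [Bo, VI, §2.3].

Suppose that (Z) fails. By (7), $\gamma=\varpi_k$ is minuscule and $x=\omega-\varpi_k$ lies in $A$. The weight $x-(q-1)\varpi_k=\omega-q\gamma$ lies in $w_kA$ and is $W$-conjugate to $\tau x\in A$. So it equals $w_k\tau x$, which says that $x=z_k\tau x$.

Conversely, if $\varpi_k\in X$ is minuscule and $z_k\tau$ fixes $x=\omega-\varpi_k$, then (6) holds with $\gamma=\varpi_k$. Since $\ell_i(x)=a_i-\delta_{ik}$ for $0\le i\le n$, part (b) follows.

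Note that $z_k\tau$ sends node $0$ to node $k$. So invariance of the labelling forces
$$a_k=q+1-h(\omega).\tag{8}$$

**(c)** Let $h(\omega)\le q$. Then (8) would force $\omega=\varpi_k$, hence $h(\omega)=1$ and $q=1$. So (Z) holds.

Let $h(\omega)>q$. By (C) there is a root $\alpha$ with $\langle\omega,\alpha^\vee\rangle=q+1$. The reflection in $\alpha$ sends $\omega-\alpha$ to $\omega-q\alpha$. So (Z) fails for split $G$, by (6).

The only non-split case is ${}^2E_6(2)$ with $h(\omega)=3$. There we take $\alpha$ to be the highest root. Then $\tau$ fixes $\omega-\alpha$, and (6) applies again.

**(d)** Suppose that $u(s_\mu St)$ is Harish-Chandra induced from a Steinberg character. Then it equals $\Sigma_\lambda$ for some $\lambda$, so $N_\mu=\pi_\lambda$. In particular $N_\mu(1)>0$, so $\mu=(q-1)\omega$ with $\omega\in X$.

Now $N_\mu\ge\pi_\omega$, and both functions have average $1$. So (Z) holds for $\omega$. Also $\omega=\sum_{i\in K}\varpi_i$ for some $K$, since $\mu$ is $q$-restricted.

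It remains to decide (Z) for such $\omega$.

- If $h(\omega)>q$, it fails by the reflection argument in (c).
- If $h(\omega)<q$, then (8) is impossible, so it holds.
- If $h(\omega)=q$, then (8) says that $k\in K$. The labelling in (b) is then the indicator function of $K\setminus\{k\}$. ∎

## 4. Proof of Theorem 2

**(a)** We have $\langle\beta,1\rangle_{T_\sigma}=\dim V^{T_\sigma}\ge d_0$. The first two conditions are equivalent by (2). The third says that $\dim V^{T_\tau}=d_0$, so it follows from the second.

The character $\beta St$ is projective, hence proper. So by (3), the third condition forces $\dim V^{T_\sigma}=d_0$ for all $\sigma$.

**(b)** By (2) and (4), it suffices to show that if a weight of $V$ has the form $\kappa=q\lambda-\sigma\lambda$ with $\lambda\in X$, then $\sigma\lambda=\lambda$. For semisimple $\mathbf G$ and $h(\kappa)<q$, this is Lemma 6, because $\Phi_\lambda=\Phi$.

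Let $G$ be split and $h(\kappa)\le q$. No root satisfies $\langle\lambda,\alpha^\vee\rangle>0>\langle\sigma\lambda,\alpha^\vee\rangle$, since that would give $\langle\kappa,\alpha^\vee\rangle\ge q+1$. So a closed Weyl chamber containing $\lambda+\sigma\lambda$ contains both $\lambda$ and $\sigma\lambda$. These weights are $W$-conjugate, hence equal.

For sharpness, take $SL_n$ and the highest weight $\nu=q\varepsilon_1-\varepsilon_n$, which has $h(\nu)=q+1$. For $\sigma=(1\,n)$ we have $\nu=(q-\sigma)\varepsilon_1$ and $\sigma\varepsilon_1\ne\varepsilon_1$. This gives a fixed vector that the formula does not count.

**(c)** Suppose that $(q-1)\lambda$ is a weight of $V$, with $\lambda\in X$ dominant and non-zero. Then $h(\lambda)=1$.

Write $(q-1)\lambda$ as a convex combination of elements of $W\nu$, and let $\nu'$ occur with positive coefficient. Since $h(\nu')\le q-1$, we get $\langle\nu',\alpha^\vee\rangle=(q-1)\langle\lambda,\alpha^\vee\rangle$ for every root $\alpha$ not orthogonal to $\lambda$.

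The span of these roots is stable under every reflection in $W$, so it is all of $X\otimes\mathbb R$. Thus $\nu'=(q-1)\lambda$, and by dominance $\nu=(q-1)\lambda$. Now apply (b). ∎

## 5. Proof of Theorem 3

**(a)** Call $\sigma,\sigma'\in W\tau$ equivalent if $\sigma^j\mu=\sigma'^j\mu$ for all $j\ge0$. This means that they agree on the span $E$ of the $\sigma^j\mu$. The pointwise stabilizer of $E$ in $W$ is $W(\sigma)$, so the class of $\sigma$ is $W(\sigma)\sigma$.

The group $W_\mu$ permutes the classes by conjugation, and the stabilizer of the class of $\sigma$ is $W(\sigma)$. Call the union of an orbit of classes a *piece*. Every piece has $|W_\mu|$ elements, so there are $|W:W_\mu|=|D|$ pieces.

We claim that each piece meets $D$, and therefore meets it exactly once. Note that $\sigma\in D$ if and only if $\sigma^{-1}\alpha>0$ for every positive root $\alpha$ orthogonal to $\mu$.

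Given $\sigma$, put $\xi=\sum_{j\ge0}t^j\sigma^j\mu$. Take $t>0$ so small that each $\langle\xi,\alpha^\vee\rangle$ has the sign of the first non-zero $\langle\sigma^j\mu,\alpha^\vee\rangle$, if there is one. Choose $v\in W$ with $v\xi$ dominant. Then $v\mu$ is dominant, so $v\in W_\mu$. Conjugating $\sigma$ by $v$, we may assume that $\xi$ is dominant.

Changing $\sigma$ within its class, we may also assume that it preserves the positive roots of $\Phi(\sigma)$. Let $\alpha$ be any other positive root orthogonal to $\mu$. The identity $\xi=\mu+t\sigma\xi$ gives
$$0<\langle\xi,\alpha^\vee\rangle=t\langle\xi,(\sigma^{-1}\alpha)^\vee\rangle .$$
So $\sigma^{-1}\alpha>0$. Thus $\sigma\in D$, which proves the claim.

By (4), the piece of $\sigma$ contributes exactly $\chi_\sigma$ to (1). This gives the first formula.

By (5), the point $x$ is constant on each class. So $\mu$ is trivial either on all the tori $T_{v\sigma}$ with $v\in W(\sigma)$, or on none of them. This gives the second formula.

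**(b)** Choose a regular embedding of $\mathbf G$ in a group with connected centre, and lift $\omega$ (respectively $\mu$) to it. The hypotheses are unchanged. Deligne–Lusztig characters restrict to Deligne–Lusztig characters, so by (4) the new $\chi_\sigma$ restricts to the old one. We may therefore assume that $\mathbf G$ has connected centre.

We use two standard facts.

1. The Lusztig series containing the constituents of $R_\sigma(\mu)$ depends only on $x$ modulo $X$. If $s\in\mathbf G^*$ is the corresponding semisimple element, then $C_{\mathbf G^*}(s)$ is connected, with root system $\Phi_x^\vee$ [DL, §5].
2. Let $\mathbf M\supseteq\mathbf T_\sigma$ be an $F$-stable Levi subgroup with $C_{\mathbf G^*}(s)\subseteq\mathbf M^*$. Then $\varepsilon_{\mathbf G}\varepsilon_{\mathbf M}R_{\mathbf M}^{\mathbf G}$ sends irreducible characters in the series of $s$ to irreducible characters [DM, 13.25].

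Let $U$ be the real span of $\Phi_x$, which is $\sigma$-stable. Let $\mathbf M\supseteq\mathbf T_\sigma$ be the $F$-stable Levi subgroup with root system $\Phi\cap U$. By Lemma 6, the orthogonal projection $\bar x$ of $x$ to $U$ is fixed by $\sigma$.

The vectors $\sigma^jx$ span the same space as the vectors $\sigma^j\mu$. Hence $\Phi(\sigma)\subseteq\Phi_x$, and
$$\Phi(\sigma)=\{\alpha\in\Phi\cap U:\langle\bar x,\alpha^\vee\rangle=0\}.$$
So $\mathbf L_\sigma$ is a Levi complement of the parabolic subgroup of $\mathbf M$ defined by $\langle\bar x,\alpha^\vee\rangle\ge0$. This parabolic subgroup is $F$-stable.

Thus $\varepsilon_{\mathbf L_\sigma}=\varepsilon_{\mathbf M}$, and $\psi=R_{\mathbf L_\sigma}^{\mathbf M}(\hat\mu\,St_{L_\sigma})$ is Harish-Chandra induced, hence proper. By (4) applied in $\mathbf M$, its constituents lie in the series of $s$. By fact 2, $\chi_\sigma=\varepsilon_{\mathbf G}\varepsilon_{\mathbf M}R_{\mathbf M}^{\mathbf G}(\psi)$ is proper. ∎

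## 6. Proof of Theorem 4

The first lemma is a known consequence of the linkage principle; compare [Hu, Chapters 9, 10].

**Lemma 7.** *Let $q=p$. Suppose that $p$ is odd or that $[\mathbf G,\mathbf G]$ is simply connected. If $\mu$ is dominant and $h(\mu)\le p$, then $s_\mu St$ is projective.*

*Proof.* There is $\delta\in X$ with $\langle\delta,\alpha^\vee\rangle=p-1$ for all simple $\alpha$. The simple module $L(\delta)$ has Weyl character $\chi(\delta)$. Its restriction to $G$ is the Steinberg module tensored with a one-dimensional module.

So $L(\delta)\otimes L(\mu)$ is projective for $G$. By Brauer's formula, its character is $\sum_\kappa\dim L(\mu)_\kappa\,\chi(\delta+\kappa)$.

The weights $\delta+\kappa$ and $\delta+\mu$ are linked exactly when $\kappa\in W\mu+pQ$. Since $h(\kappa)\le h(\mu)\le p$ and the closed alcove is a fundamental domain, this means $\kappa\in W\mu$. By the linkage principle [J, II.6], $\chi(\delta)s_\mu$ is the character of a direct summand. ∎

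For the obstructions we use Harish-Chandra restriction, as in the parabolic descent of Malle and Weigel (see [Z2]).

Call a simple root $\alpha$ *admissible* if $\tau\alpha=\alpha$ and $\langle\alpha,y\rangle=1$ for some $\tau$-fixed cocharacter $y$. For $\omega\in X$ put
$$S(\omega)=\{\langle\omega',\alpha^\vee\rangle:\ \omega'\in W\omega,\ \alpha\text{ admissible}\}.$$

**Lemma 8.** *Let $q\ge3$ and $\mu=(q-1)\omega$.*

*(i) If $q$ is odd and $(q+1)/2\in S(\omega)$, then $s_\mu St$ is not proper.*

*(ii) If $S(\omega)$ meets $[2,q-1]$, then $s_\mu St$ is not projective.*

*(iii) Let $q\ne p$. If $1\in S(\omega)$, or if $G=SL_2(q)$ and $\omega=\varpi_1$, then $s_\mu St$ is not projective.*

*Proof.* Take an admissible root $\alpha$ giving the stated value, with cocharacter $y$. Let $\mathbf L$ be the standard Levi subgroup with roots $\pm\alpha$. The root homomorphism $SL_2\to\mathbf L$ extends to a homomorphism $GL_2\to\mathbf L$ over $\mathbb F_q$, by $\mathrm{diag}(t,1)\mapsto y(t)$. Its kernel is central.

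The Harish-Chandra restriction of $s_\mu St$ to $L$ is $s_\mu St_L$. Let $\psi$ be its pull-back to $GL_2(q)$. Both operations preserve properness and projectivity.

Let $T_1$ and $T_2\cong\mathbb F_{q^2}^\times$ be the split and non-split tori of $GL_2(q)$. Let $\eta(z)=z^{q-1}$, a character of $T_2$ of order $q+1$. The pull-back of the weight $(q-1)\omega'$ is trivial on $T_1$ and equals $\eta^{\langle\omega',\alpha^\vee\rangle}$ on $T_2$.

In $GL_2(q)$ we have $St=\frac12(\mathrm{Ind}_{T_1}1-\mathrm{Ind}_{T_2}1)$. So for any ordinary or Brauer character $\beta$,
$$\langle\psi,\beta\rangle=\frac12\sum_{\omega'\in W\omega}\Bigl(\langle1,\beta\rangle_{T_1}-\langle\eta^{\langle\omega',\alpha^\vee\rangle},\beta\rangle_{T_2}\Bigr).$$
A negative value rules out properness if $\beta$ is ordinary, and projectivity if $\beta$ is a Brauer character.

(i) Take the linear character $\beta=\det^{(q-1)/2}$. It is non-trivial on $T_1$ and equals $\eta^{(q+1)/2}$ on $T_2$. So $\langle\psi,\beta\rangle<0$.

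(ii) Take the Brauer character of $\mathrm{Sym}^{q-3}\otimes\det$. Its weights are $(a,q-1-a)$ for $1\le a\le q-2$, and none is trivial on $T_1$. On $T_2$ they give $\eta^{q-a}$, that is, $\eta^2,\dots,\eta^{q-1}$. So $\langle\psi,\beta\rangle<0$.

(iii) Twist the module in (ii) by the $p$-th power map. It still has no $T_1$-fixed vector. On $T_2$ it contains $\eta^{pj}$ for $2\le j\le q-1$, and $j=q+1-q/p$ gives $\eta$. So again $\langle\psi,\beta\rangle<0$.

In $SL_2(q)$ the same expression for $St$ holds, with tori of orders $q-1$ and $q+1$. Tensor $\mathrm{Sym}^{p-2}$ with the $p$-th power twist of the natural module. The weights $j$ of this module satisfy $2\le|j|\le2p-2<q-1$, so none is trivial on the split torus. The weight $-2\equiv q-1\pmod{q+1}$ occurs. So the inner product with $s_\mu St$ is negative. ∎

**Proof of Theorem 4(a).** Write $h=h(\omega_i)$. Theorem 3(b) gives properness when $h=1$, and when $h=2$ and $q\ge4$. Lemma 7 gives projectivity, hence properness, when $q=2$, and when $q=p$ and $h=1$.

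Apart from $SL_2(q)$, we have $h\in S(\omega_i)$. For $SO_{2n+1}$ this is seen from the admissible root $\varepsilon_n$, and in all other cases from the admissible root $\varepsilon_1-\varepsilon_2$. Lemma 8 now gives all the negative assertions. ∎

**Proof of Theorem 4(b).** Sufficiency follows from Theorem 3(b) and Lemma 7.

Conversely, let $s_\mu St$ be proper. Since $u(s_\mu St)\ne0$, the non-negative function $N_\mu$ is not identically zero. By (3), $N_\mu(1)>0$. Hence $\mu=(q-1)\omega$, where $\omega$ is a sum of distinct fundamental weights. Write $h=h(\omega)$.

For $SL_2$ we have $h=1$, and Lemma 8(iii) finishes the proof. So assume that the rank is at least $2$, and regard $B_2$ as $C_2$.

A simple root is admissible as soon as its pairing with some simple coroot is odd. So every simple root is admissible, except the long one in type $C_n$. Outside type $C_n$, (C) therefore gives $\{1,\dots,h\}\subseteq S(\omega)$.

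In type $C_n$, write $\omega=\sum b_i\varepsilon_i$. Then $b_n$ and all the differences $b_i-b_{i+1}$ lie in $\{0,1\}$. The set $S(\omega)$ consists of the numbers $\pm b_i\pm b_j$ with $i\ne j$. In particular it contains $h=b_1+b_2$.

Suppose that an integer $k\in[2,h]$ is not in $S(\omega)$. By (C), $k$ is a coordinate of $\omega$, and hence so are $1,\dots,k-1$. If $k\ge3$, then $k=(k-1)+1\in S(\omega)$, a contradiction. So $k=2$.

Moreover, neither $0$ nor $3$ is a coordinate, and $1$ occurs only once. Thus $\omega=(2,\dots,2,1)=\varpi_{n-1}+\varpi_n$. For this weight $3\in S(\omega)$, and $q\ne3$ by assumption.

Now let $q$ be odd. If $2h>q$, then $2\le(q+1)/2\le h$, so $(q+1)/2\in S(\omega)$. This contradicts Lemma 8(i). Hence $2h\le q$.

Finally, let $q>2$ and let $s_\mu St$ be projective. If $h\ge2$, then either $2\in S(\omega)$, or $q\ge4$ and $3\in S(\omega)$. Both contradict Lemma 8(ii). So $h=1$ and $1\in S(\omega)$, and Lemma 8(iii) gives $q=p$. ∎
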